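# Exact Relations Between Thermal and Kinematic Parameters in the Tsallis Blast-Wave Model, with Application to 7 and 13 TeV pp Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsallis blast-wave (TBW) fits to pp spectra show empirical correlations among the temperature $T$, the flow velocity $\beta_T$ and the non-extensive parameter $q$. We derive exact relations among these parameters without expanding in $\beta_T$ or $q-1$. The spectrum of a hadron of mass $m$, emitted with transverse four-velocity $u>0$, is identical to that of sources at rest with the same $q$ and a spread of temperatures if and only if $m\le T(q-1)^{-1}\{1+u^2/\sin^2[\pi(q-1)/2]\}^{-1/2}$. For the linear flow profile fitted at 7 and 13 TeV, the pion spectrum has such a flow-free representation in all 14 classes with nonzero flow, and the proton spectrum has one in none. We also prove that added flow always hardens the spectrum if and only if $T\le(2q-1)m$. This fixes the direction in which a fit trades flow for temperature, and it is opposite to the reported $T$–$\beta_T$ trend. The Doppler factor is a ratio of Legendre functions, and its departure from one is quadratic in small $\beta_T$. Finally, the reported loss of flow after multiplicity class VII is not resolved by the spectra, and the published $\beta_T^2$ is linear in multiplicity over classes I–V.

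## I. Introduction

Transverse momentum ($p_T$) spectra of identified hadrons depend on both thermal motion and collective expansion at freeze-out. The blast-wave model [1] separates the two by boosting a local Boltzmann distribution. The TBW model [2] uses a Tsallis distribution instead, whose parameter $q$ can be read as a measure of temperature fluctuations [3]. It has been used to locate an onset of radial flow in pp collisions [4] and to compare small and large systems [5,6].

Waqas et al. [7] fitted the ALICE $\pi$, $K$ and $p$ spectra [8,9] in ten multiplicity classes at 7 and 13 TeV. They used common values of $T$ and $\beta_T$, with separate parameters $q_M$ for mesons and $q_B$ for baryons. They found that $T$ is correlated positively with $\beta_T$ and negatively with $q-1$. They also found that $\beta_T$ vanishes beyond class VII, and interpreted this as a possible change of dynamics. Following Refs. [5,6], they corrected the temperature to $T_{dc}=T\sqrt{(1+\beta_T)/(1-\beta_T)}$.

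These conclusions rest on numerical fits, as does the recent finding of Tsang and Xu [10] that $q$ falls with hadron mass in nuclear collisions. The closest analytic treatments of Tsallis spectra with flow that we know of work to first order in $q-1$ [11,12]. They do not decide when flow can be distinguished from temperature fluctuations, or which parameter correlations a fit produces by itself.

We address both questions for the model of Ref. [7]. Our tools are classical: the addition theorem for Legendre functions [13], total positivity [14] and monotone comparison of minimizers [15]. No data are refitted. All numerical values are obtained from published parameters by direct evaluation of our formulas.

Section II sets up the model and proves the relations. Section III applies them to the results of Ref. [7]. Section IV summarizes.

## II. Formalism and method

Write $E=m_T=\sqrt{p_T^2+m^2}$. The spectrum fitted in Ref. [7] is

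$$
\frac{dN}{dp_T}\propto p_T\,m_T\,F(m_T),\qquad F(E)=\big\langle(\gamma E-u\,p_T\cos\phi+a)^{-\nu}\big\rangle, \tag{1}
$$

where $\gamma=(1-\beta^2)^{-1/2}$, $u=\gamma\beta$, and

$$
a=\frac{T}{q-1},\qquad k=\frac1{q-1},\qquad \nu=k+1 .
$$

We assume $1<q<3/2$, which makes the spectrum normalizable and gives $k>2$.

The brackets average over the azimuth $\phi$ and the flow. For the linear profile $\beta=\beta_S\,r/R$, the flow weight is proportional to $\gamma^{-3}d\gamma$ on $1\le\gamma\le\gamma_S$. The subscript $S$ denotes the surface value. We identify $\beta_T$ with the mean velocity $2\beta_S/3$ and define

$$
\varepsilon=\langle\gamma\rangle-1=\frac{\gamma_S-1}{\gamma_S+1}=\frac9{16}\beta_T^2+O(\beta_T^4).
$$

We call $F$ a *static mixture* if $F(E)=\int(E+a')^{-\nu}\,W(da')$ for a nonnegative measure $W$ on $a'\ge0$. Such a spectrum is emitted by sources at rest with the same $q$ and temperatures $T'=(q-1)a'$.

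For a single velocity, put $x=E/m$, $c=a/m$ and

$$
A=x\gamma+c,\qquad B=u\sqrt{x^2-1},\qquad D=A^2-B^2=x^2+\gamma^2+c^2+2x\gamma c-1 .
$$

Up to the factor $m^{-\nu}$, the spectrum is

$$
K(x,\gamma)=\frac1\pi\int_0^\pi(A-B\cos\phi)^{-\nu}d\phi=D^{-\nu/2}P_k\big(A/\sqrt D\big). \tag{2}
$$

The last step is Laplace's integral for the Legendre function $P_k$.

We need a covariant form of this integral. Let $n=(1,\cos\phi,\sin\phi)$, and let $L,L'$ be future timelike vectors in $2+1$ dimensions. Then

$$
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(L'\!\cdot n)^k}{(L\cdot n)^{\nu}}\,d\phi=\frac{(L'^2)^{k/2}}{(L^2)^{\nu/2}}\,P_k\!\left(\frac{L\cdot L'}{\sqrt{L^2L'^2}}\right). \tag{3}
$$

To see this, note that a Lorentz transformation sends $n(\phi)$ to $\lambda\, n(\phi')$ with $d\phi'=d\phi/\lambda$. The integrand has degree $-1$ in $n$, so the integral is invariant. In the rest frame of $L'$ it reduces to Eq. (2).

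We also need the tail of the spectrum. Define

$$
Y=(\gamma-u\cos\phi)^{-1},\qquad \xi=uY\sin\phi .
$$

Insert $p_T=E-m^2/(2E)+O(E^{-3})$ in Eq. (1). Integration by parts in $\phi$ gives $\langle uY^{\nu+1}\cos\phi\rangle=(\nu+1)\langle\xi^2Y^\nu\rangle$, and therefore

$$
E^\nu F=M_0-\frac{\nu M_1}{E}+\frac{\nu(\nu+1)M_2}{2E^2}+O(E^{-3}), \tag{4}
$$

$$
M_0=\langle Y^\nu\rangle,\qquad M_1=a\langle Y^{\nu+1}\rangle,\qquad M_2=\langle Y^\nu(a^2Y^2-m^2\xi^2)\rangle .
$$

By Laplace's integral, $M_0=\langle P_k(\gamma)\rangle$ and $M_1=a\langle P_{k+1}(\gamma)\rangle$. Up to relative corrections of order $E^{-2}$, the tail is thus a Tsallis spectrum at rest, with the same $q$ and the temperature

$$
T_D=T\,\frac{\langle P_{k+1}(\gamma)\rangle}{\langle P_k(\gamma)\rangle}=T\big[1+\nu\varepsilon+O(\varepsilon^2)\big]. \tag{5}
$$

For a single velocity, $T_D/T$ is the mean of $Y$ under the weight $Y^\nu$. It is smaller than $\max Y=\sqrt{(1+\beta)/(1-\beta)}$ and tends to this value as $q\to1$. The usual Doppler factor is therefore the Boltzmann limit of Eq. (5).

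If $F$ is a static mixture, monotone convergence at successive orders in $1/E$ gives $M_j=\int a'^j\,W(da')$ for $j=0,1,2$. The variance of $a'$ must then be nonnegative:

$$
V=\frac{M_2}{M_0}-\frac{M_1^2}{M_0^2}=a^2\,\mathrm{Var}_*(Y)-m^2\,\mathbb E_*(\xi^2)\ge0 . \tag{6}
$$

The star denotes the average $\langle\cdot\rangle$ reweighted by $Y^\nu$.

**Theorem 1 (flow as a spread of temperatures).**

**(a)** *Let $c>\gamma$ and $s=\sqrt{c^2-1}$. Then*

$$
K(x,\gamma)=\frac1\pi\int_0^\pi\frac{\mathrm{Re}\,Z^k}{(x+c')^{\nu}}\,d\phi, \tag{7}
$$

*where $c'=c\gamma-su\cos\phi$ and $Z=\gamma-(u/s)(c\cos\phi-i\sin\phi)$.*

**(b)** *For a single velocity $u>0$, the spectrum is a static mixture if and only if*

$$
m\le\frac{a}{\sqrt{1+u^2/\sin^2[\pi(q-1)/2]}} . \tag{8}
$$

*If $m\ge a/\gamma$, it is not a positive superposition of Boltzmann sources at rest either.*

**(c)** *For the linear profile with $\beta_S>0$, the spectrum is a static mixture if $m\le m_-$ and is not one if $m>m_+$, where*

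$$
m_-=\frac{a}{\sqrt{1+u_S^2/\sin^2[\pi(q-1)]}},\qquad m_+=a\,\gamma_S^{3/2}. \tag{9}
$$

*Proof of (a).* The hypothesis means $u<s$. Take

$$
L=(x+c\gamma,\ su,\ 0),\qquad L'=(\gamma,\ cu/s,\ \tau u/s).
$$

Then $L\cdot n=x+c'$ and

$$
L^2=D,\qquad L\cdot L'=A,\qquad L'^2=1-(1+\tau^2)u^2/s^2 .
$$

For small real $\tau$ both vectors are future timelike, so Eq. (3) holds.

On the segment from $\tau=0$ to $\tau=-i$ we have $L'^2>0$ and $\mathrm{Re}(L'\cdot n)\ge\gamma-cu/s>0$. Both sides of Eq. (3) are analytic near this segment, so the identity holds at $\tau=-i$. There $L'^2=1$ and $L'\cdot n=Z$, and the right side equals $K$. The imaginary part of $Z^k$ is odd in $\phi$ and drops out.

*Proof of (b).* First let $c>\gamma$. The map $\phi\mapsto c'$ is one-to-one on $[0,\pi]$. Equation (7) thus writes $K$ as a signed mixture whose weight has the sign of $\cos k\alpha$, where $\alpha=\arg Z$.

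This weight is unique. Indeed,

$$
(x+c')^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty t^ke^{-t(x+c')}dt, \tag{10}
$$

so $K$ is obtained from the weight by two Laplace transforms.

Now $\tan\alpha=u\sin\phi/(s\gamma-cu\cos\phi)$, which has the maximum $u/\sqrt{s^2-u^2}$. Hence $\alpha$ fills the interval $[0,\arcsin(u/s)]$. The weight is nonnegative exactly when $u\le s\sin(\pi/2k)$, which is Eq. (8).

Next let $c\le\gamma$, so that Eq. (8) fails. Suppose that $K=\int e^{-xt}G(dt)$ with $G\ge0$. By Eq. (10), this covers every static mixture. The abscissa of convergence of the Laplace transform of a positive measure is a singular point of the transform [16]. So $K$ must stay positive as far to the left as it can be continued analytically along the real axis.

For $|x|<1$ we have $D=A^2+(1-x^2)u^2>0$. Equation (2) therefore continues $K$ to all $x>-c/\gamma$. As $x$ goes from $1$ to $-c/\gamma$, the argument $A/\sqrt D$ goes from $1$ to $0$. Since $k>1$, Sturm comparison with $P_1$ shows that $P_k$ has a zero in $(0,1)$. Hence $K$ vanishes somewhere on this interval, a contradiction.

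*Proof of (c).* Let $m\le m_-$, which means $u_S\le s\sin(\pi/k)$. A boost of rapidity $\operatorname{arcosh}c$ maps the unit vector $(\gamma,-u\cos\phi,u\sin\phi)$ to $(c',\,s\,\mathrm{Re}Z,\,s\,\mathrm{Im}Z)$. Boosts preserve the invariant measure, so

$$
d\gamma\,d\phi=dc'\,d\alpha,\qquad s|Z|=\sqrt{c'^2-1},\qquad \gamma=cc'-s\sqrt{c'^2-1}\cos\alpha .
$$

At fixed $c'$, the condition $\gamma\le\gamma_S$ selects an interval $0\le\alpha\le\alpha_0$, with $\alpha_0\le\arcsin(u_S/s)\le\pi/k$.

Average Eq. (7) over the profile, and set $g(\alpha)=\gamma^{-3}$. The weight of $c'$ is a positive multiple of

$$
\int_0^{\alpha_0}g\cos k\alpha\,d\alpha=\frac{g(\alpha_0)\sin k\alpha_0}{k}-\frac1k\int_0^{\alpha_0}g'\sin k\alpha\,d\alpha .
$$

Both terms are nonnegative, because $g'\le0$ and $k\alpha_0\le\pi$. This proves the first claim.

For the second claim we show that Eq. (6) fails. The variables $(\xi,Y)$ are the half-plane coordinates of velocity space:

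$$
\gamma=\frac{1+Y^2+\xi^2}{2Y},\qquad d\gamma\,d\phi=\frac{d\xi\,dY}{Y^2}.
$$

The starred measure thus has density proportional to $\gamma^{-3}Y^{k-1}$ on the disc $\xi^2\le h(Y)$, where $h(Y)=2\gamma_SY-Y^2-1$.

Let the subscript $0$ refer to the density proportional to $Y^{k-1}$ on the same disc. Its $Y$ marginal is proportional to $Y^{k-1}\sqrt h$, and $\mathbb E_0\xi^2=\mathbb E_0h/3$. The derivative of $(Y-\mathbb E_0Y)Y^{k-1}h^{3/2}$ integrates to zero, which gives

$$
3\,\mathrm{Var}_0Y=3\,\mathbb E_0\xi^2-(k-1)\,\mathrm{Cov}_0(Y,\,Y+1/Y).
$$

The variable $t=\ln Y$ has an even density multiplied by $e^{(k+1/2)t}$. The conditional mean of $Y$ given $|t|$ is therefore

$$
\frac{\cosh[(k+3/2)t]}{\cosh[(k+1/2)t]},
$$

which increases with $|t|$. So does $Y+1/Y=2\cosh t$. The covariance is thus nonnegative, and $\mathrm{Var}_0Y\le\mathbb E_0\xi^2$.

The ratio of the starred density to the $0$ density lies in $[\lambda\gamma_S^{-3},\lambda]$ for some constant $\lambda$. Hence

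$$
\mathrm{Var}_*Y\le\lambda\,\mathrm{Var}_0Y\le\lambda\,\mathbb E_0\xi^2\le\gamma_S^3\,\mathbb E_*\xi^2 .
$$

It follows that $V\le(a^2\gamma_S^3-m^2)\,\mathbb E_*\xi^2$, which is negative for $m>m_+$. ∎

We next determine how flow changes the shape of the spectrum.

**Theorem 2 (hardening by flow).** *The ratio $K(x,\gamma_2)/K(x,\gamma_1)$ increases strictly with $x$ for all $\gamma_2>\gamma_1\ge1$ if and only if*

$$
T\le(2q-1)\,m . \tag{11}
$$

*Under this condition, the ratio of two linear-profile spectra with the same $T,q$ and with $\beta_{S,2}>\beta_{S,1}\ge0$ also increases strictly with $p_T$.*

*Proof.* Condition (11) is $c\le\nu+1$. For $x,\gamma>1$, write $K=A^{-\nu}H(b)$ with $b=B/A\in(0,1)$ and

$$
H(b)=\frac1\pi\int_0^\pi(1-b\cos\phi)^{-\nu}d\phi=\sum_{j\ge0}\frac{(\nu)_{2j}}{4^j(j!)^2}\,b^{2j}.
$$

Put $\vartheta=b\,d/db$ and $M=\nu+\vartheta\ln H$. Let $r\in(0,1)$ be the mean of $\cos\phi$ under the weight $(1-b\cos\phi)^{-\nu-1}$. Differentiating the integral gives $M=\nu/(1-br)$, or equivalently $M-\nu=brM$.

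The series satisfies $\vartheta^2H=b^2(\vartheta+\nu)(\vartheta+\nu+1)H$. Dividing by $H$ gives

$$
(1-b^2)\,\vartheta M=b^2MQ,\qquad Q=1+\frac{\nu(1-r^2)}{1-br}.
$$

We have $d\ln K=-M\,d\ln A+(M-\nu)\,d\ln B$. A second differentiation yields

$$
\partial_x\partial_\gamma\ln K=\frac{M}{A^2}\left[Q\,\frac{(cx+\gamma)(c\gamma+x)}{D}-c\right]. \tag{12}
$$

As $x,\gamma\to1$, the bracket tends to $\nu+1-c$. This proves that condition (11) is necessary.

For sufficiency, we use the identity

$$
(cx+\gamma)(c\gamma+x)=cD-(c^2-1)A .
$$

If $c\le1$, the bracket in Eq. (12) is positive because $Q>1$.

If $c>1$, the inequality $B\le x\gamma-1$ gives $A(1-b)\ge c+1$. Hence $(c^2-1)A\le(c-1)D/(1+b)$, and the bracket is positive whenever $Q>c(1+b)/(1+cb)$. The right side increases with $c$, so it suffices to treat $c=\nu+1$. The required inequality is then

$$
(1-r^2)\,[1+(\nu+1)b]>1-br . \tag{13}
$$

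Integration by parts shows that $r$ is $(\nu+1)b$ times the mean of $(1-\cos^2\phi)/(1-b\cos\phi)$. This is a concave function of $\cos\phi$, so Jensen's inequality gives

$$
r(1-br)\le(\nu+1)\,b\,(1-r^2).
$$

The left side of Eq. (13) therefore exceeds the right side by at least $r(1-r)(1+b)>0$.

For the linear profile, the ratio of the two spectra is a constant plus a positive integral, over $\gamma>\gamma_{S,1}$, of $K(x,\gamma)/\int_1^{\gamma_{S,1}}K(x,\gamma')\gamma'^{-3}d\gamma'$. Each such quotient increases with $x$ by the first part. If $\beta_{S,1}=0$, the denominator is simply $K(x,1)$. ∎

To connect this with fits, we use least squares in $\ln F$ with one free normalization per species. The bins and the positive weights are arbitrary but fixed. Each species then contributes to $\chi^2$ a positive multiple of the weighted variance of its residuals.

Let $f\propto[T+(q-1)E]^{-q/(q-1)}$ be the flow-free spectrum, and put $z=1/(E+a)$. Direct differentiation gives

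$$
\partial_E\partial_T\ln f=\nu kz^2,\qquad \partial_E\partial_q\ln f=k^2(E-T)z^2 . \tag{14}
$$

**Theorem 3 (trade-offs in a fit).** *Assume $m\ge T$ for every species, with at least three distinct bins for each. Fit flow-free spectra to linear-profile TBW spectra.*

**(a)** *In a joint fit with the $q$ values fixed at their true values, the fitted common temperature exceeds $T$ and increases with $\beta_T$, for any $\beta_T>0$. If $T$ is fixed instead, the same holds for each fitted $q$. Here the minima are assumed to exist in the interior of the parameter range.*

**(b)** *Fit one species with both $T$ and $q$ free. To first order in $\varepsilon$, the shift $\delta T$ is positive, and $\delta q$ has the sign of $a-m$.*

*Proof.* (a) Take two flows $\beta_2>\beta_1$ and two trial temperatures $T_2>T_1$. The combination

$$
\chi^2(T_2,\beta_2)-\chi^2(T_1,\beta_2)-\chi^2(T_2,\beta_1)+\chi^2(T_1,\beta_1)
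$$

is a sum over species of negative multiples of $\mathrm{Cov}\big(\ln(F_2/F_1),\ln(f_2/f_1)\big)$. Both arguments increase strictly with $E$, by Theorem 2 and Eq. (14). The combination is therefore negative.

If $T_1$ minimized $\chi^2$ at $\beta_2$ and $T_2$ minimized it at $\beta_1$, the combination would be nonnegative. Hence the minimizer cannot decrease with flow. It cannot stay fixed either, since the same covariance argument shows that $\partial\chi^2/\partial T$ decreases strictly with flow. At zero flow the minimizer is $T$. The proof for $q$ is identical.

(b) Expanding Eq. (1) gives $\partial_\varepsilon\ln F=-\nu Ez+\tfrac12\nu(\nu+1)p_T^2z^2$ at $\varepsilon=0$. Its derivative is

$$
\partial_E\partial_\varepsilon\ln F=\nu z^2\big[\nu a+(\nu+1)(m^2-a^2)z\big].
$$

First suppose that there are exactly three bins, so that the linearized fit interpolates. By Rolle's theorem the slopes agree at two energies $E_1,E_2>m$. At these energies,

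$$
k\,\delta T+\frac{k^2}{\nu}(E-T)\,\delta q=\varepsilon\big[\nu a+(\nu+1)(m^2-a^2)z\big].
$$

The left side is a chord of the right side. Since $z$ decreases with $E$, $\delta q$ has the sign of $a^2-m^2$.

Evaluating the chord at $E=T$ gives $k\,\delta T=\varepsilon[\nu a+(\nu+1)(m^2-a^2)\kappa]$, where

$$
\kappa=\frac1{qa}\left[1-\frac{(E_1-T)(E_2-T)}{(E_1+a)(E_2+a)}\right]\in\Big(0,\frac1{qa}\Big].
$$

As $(\nu+1)/q=\nu-1/\nu$, we obtain $k\,\delta T\ge\varepsilon a/\nu>0$.

With more bins, the weighted least-squares solution is a convex combination of the three-bin solutions. This is Jacobi's consequence of the Cauchy–Binet formula [17]. Both signs are therefore preserved. ∎

## III. Results and discussions

Table 1 applies Eqs. (5) and (9) to the 14 classes of Ref. [7] with nonzero flow. The Legendre averages follow from the rapidly convergent series

$$
P_l(\gamma)=\sum_{j\ge0}\frac1{(j!)^2}\Big(\frac{\gamma-1}{2}\Big)^j\prod_{i=0}^{j-1}\big[l(l+1)-i(i+1)\big].
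$$

**Table 1.** Central parameter values from Ref. [7], and quantities derived from them. Temperatures and masses are in MeV. The values of $m_-$ and $T_D$ use $q_M$, and those of $m_+$ use $q_B$.

| $\sqrt s$ | Class | $T$ | $\beta_T$ | $q_M-1$ | $q_B-1$ | $m_-$ | $m_+$ | $T_D$ | $T_{dc}$ |
|---|---|---|---|---|---|---|---|---|---|
| 7 TeV | I | 100 | 0.291 | 0.152 | 0.140 | 452 | 837 | 133 | 135 |
| | II | 98 | 0.242 | 0.153 | 0.142 | 490 | 767 | 120 | 125 |
| | III | 96 | 0.191 | 0.157 | 0.145 | 517 | 706 | 110 | 116 |
| | IV | 91 | 0.162 | 0.158 | 0.147 | 510 | 648 | 100 | 107 |
| | V | 85 | 0.133 | 0.160 | 0.149 | 489 | 588 | 91 | 97 |
| | VI | 77 | 0.046 | 0.163 | 0.152 | 468 | 508 | 78 | 81 |
| | VII | 74 | 0.008 | 0.166 | 0.154 | 446 | 481 | 74 | 75 |
| 13 TeV | I | 105 | 0.305 | 0.155 | 0.141 | 456 | 888 | 142 | 144 |
| | II | 102 | 0.250 | 0.157 | 0.143 | 494 | 799 | 126 | 132 |
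| | III | 99 | 0.204 | 0.160 | 0.147 | 515 | 725 | 115 | 122 |
| | IV | 94 | 0.171 | 0.165 | 0.149 | 502 | 664 | 104 | 112 |
| | V | 88 | 0.141 | 0.166 | 0.151 | 486 | 603 | 95 | 101 |
| | VI | 80 | 0.051 | 0.169 | 0.153 | 468 | 525 | 81 | 84 |
| | VII | 77 | 0.011 | 0.171 | 0.154 | 450 | 500 | 77 | 78 |

**Which spectra carry evidence for flow.** In every row, $m_\pi=140$ MeV is far below $m_-$, and $m_p=938$ MeV is above $m_+$. Each fitted pion spectrum is therefore reproduced exactly, at all $p_T$, by sources at rest. In class I at 7 TeV, Eq. (7) gives source temperatures between 64 and 159 MeV. No improvement in the precision of the pion spectrum alone can distinguish the two descriptions.

None of the 14 proton spectra has such a representation with the same $q_B$. Kaons lie near the boundary $m_-$. Moreover, a single static mixture cannot serve for both pions and kaons, because $V$ in Eq. (6) depends on the mass whenever there is flow. Once temperatures may fluctuate, the evidence for flow in these fits lies in the heavier hadrons and in the comparison between species.

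**The correlations.** Every class of Ref. [7] has $T<m_\pi$, so Theorems 2 and 3 apply. In particular, flow raises $\langle p_T\rangle$ and $\langle p_T^2\rangle$ for all three species.

By Theorem 3(a), removing flow from the fit always raises the fitted temperature at fixed $q$. The trade-off between $T$ and $\beta_T$ is thus negative. The positive trend reported in Ref. [7] has the opposite sign and is not produced by this trade-off.

The $T$–$q$ trend is different. At zero flow, Eq. (14) makes the $(T,q_M)$ and $(T,q_B)$ entries of the Fisher matrix positive, while the $(q_M,q_B)$ entry vanishes. On inversion, the estimate of $T$ is anticorrelated with both $q_M$ and $q_B$ for every binning. The reported negative trend has the same sign, so its sign alone is not evidence of thermalization.

Theorem 3(b) adds that a small omitted flow raises the fitted $q$ of hadrons lighter than $T/(q-1)$ and lowers it for heavier ones. This ordering has the same direction as $q_M>q_B$ in Ref. [7] and as the mass dependence in Ref. [10]. It is a possible mechanism for those observations, although we have not shown that it accounts for their size.

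**The onset of flow.** By Theorem 2, the ratio $F/f$ at equal $T$ and $q$ increases from $p_T=0$ to $p_T=\infty$. The total variation of its logarithm is exactly

$$
\Omega=\ln\langle P_k(\gamma)\rangle-\ln\Big\langle\Big(\frac{m+a}{\gamma m+a}\Big)^{\nu}\Big\rangle=\nu\varepsilon\Big(\frac k2+\frac m{m+a}\Big)+O(\varepsilon^2). \tag{15}
$$

With a suitable normalization, setting the flow to zero changes $\ln F$ by at most $\Omega/2$ at every $p_T$.

In class VII this change is largest for protons, where it is about $0.05\%$ at 7 TeV and $0.1\%$ at 13 TeV. The total systematic uncertainties tabulated by ALICE exceed $4\%$ [8,9]. Even with 200 independent points of $4\%$ precision, the two models would be separated by less than $0.4$ standard deviations. The quoted value $\beta_T=0.008\pm0.0004$ at 7 TeV is therefore not a detection of flow, and the spectra do not resolve a change of flow between classes VII and VIII.

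A run of exact zeros also needs no change of dynamics. The spectrum is analytic in $\beta_T^2$. After a nondegenerate minimization over the other parameters,

$$
\chi^2=\chi_0^2+g_1\beta_T^2+g_2\beta_T^4+\dots
$$

Suppose that $g_2>0$ and that $g_1$ falls smoothly through zero, with nonzero slope, as $N=\langle dN_{ch}/d\eta\rangle$ rises through $N_0$. The local minimum then stays at $\beta_T=0$ for $N<N_0$, and grows as $\sqrt{N-N_0}$ just above it. This is the familiar behavior of an estimate at a parameter boundary [18].

This suggests examining $\beta_T^2$ rather than $\beta_T$. With the multiplicities of Refs. [8,9], the published values follow

$$
\beta_T^2\simeq0.0060\,(N-7.2)\quad(7\ \text{TeV}),\qquad \beta_T^2\simeq0.0052\,(N-8.2)\quad(13\ \text{TeV}). \tag{16}
$$

**Table 2.** Published flow velocities compared with Eq. (16). Each line was drawn through classes I and V and then rounded.

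| Class | $N$, 7 TeV | $\beta_T$ [7] | Eq. (16) | $N$, 13 TeV | $\beta_T$ [7] | Eq. (16) |
|---|---|---|---|---|---|---|
| I | 21.3 | 0.291(5) | 0.291 | 26.02 | 0.305(8) | 0.304 |
| II | 16.5 | 0.242(6) | 0.236 | 20.02 | 0.250(9) | 0.248 |
| III | 13.5 | 0.191(4) | 0.194 | 16.17 | 0.204(8) | 0.204 |
| IV | 11.5 | 0.162(2) | 0.161 | 13.77 | 0.171(9) | 0.170 |
| V | 10.1 | 0.133(5) | 0.132 | 12.04 | 0.141(7) | 0.141 |
| VI | 8.45 | 0.046(7) | 0.087 | 10.02 | 0.051(9) | 0.097 |

Classes I–V agree with Eq. (16) within the quoted errors. Both lines are negative in classes VII–X, where the published flow is zero or unresolved. Class VI lies below the lines by five to six quoted standard deviations. Equation (16) is thus an empirical description with one exception at each energy, and it is not a theorem.

**The Doppler correction.** The exact shift $T_D-T$ starts at order $\beta_T^2$, whereas the shift $T_{dc}-T$ used in Refs. [5–7] starts at order $\beta_T$. For mesons the two nearly coincide in class I. The usual formula overestimates the shift by a factor of about two in class V and about five in class VI. Equation (5) gives the correct temperature of the tail for every flow profile with bounded $\gamma$.

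## IV. Summary and Conclusion

We have supplemented the empirical correlations of Ref. [7] with exact relations for its model. For light hadrons, flow is exactly equivalent to a spread of temperatures. The equivalence has the sharp limit (8) for a single velocity, and the bounds (9) for the linear profile. At the published parameters these bounds separate pions from protons in every class with nonzero flow.

Added flow always hardens the spectrum precisely when $T\le(2q-1)m$. The resulting trade-off in a fit opposes the reported $T$–$\beta_T$ trend, while the $T$–$q$ trade-off has the same sign as the reported trend. The Doppler factor is given by Eq. (5). The flow in class VII cannot be distinguished from zero, and the zeros beyond it are compatible with a smooth multiplicity dependence that reaches the boundary $\beta_T^2=0$.

Three limitations remain. The proofs concern Eq. (1), and we have not extended them to TBW variants with a longitudinal rapidity integral [2,10]. For the linear profile, Theorem 1 leaves the range $m_-<m\le m_+$ open. The signs of the full covariance matrix of the joint fit, with all parameters free at finite flow, are also not determined here.
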